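# Spherical Fourier decay for $C^1$ and Lipschitz domains without a Dini condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich, Merlo and Mourgoglou proved that the spherical mean of $|\widehat{1_\Omega}|^2$ is $O(R^{-d-1}+R^{-d-1/2-2s})$ when $\partial\Omega$ is $C^{1,s}$. We prove the same bound when the normal is only $s$-Hölder in $L^p$ mean. For $C^1$ domains any $p>2$ suffices, in every dimension. We also find the optimal exponent in $C^1\cap W^{1+s,p}$ for all $s$ and $p$, with no Dini condition. For Lipschitz domains the bound holds if $sp>1$ ($sp>1/2$ in the plane), and below this threshold the decay $R^{-d-1}$ fails by a power. Finally we prove an asymptotic formula, Porod's law, for rough boundaries.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with surface measure $\sigma$ and outer unit normal $\nu$. Put
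$$E_\Omega(R)=\int_{S^{d-1}}|\widehat{1_\Omega}(R\omega)|^2\,d\omega,\qquad \hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx .$$
Throughout, $R\geq1$, $0<s<1$ and $1\le p<\infty$. Constants in estimates for $E_\Omega$ may depend on $\Omega,s,p$.

### Known results

Brandolini, Hofmann and Iosevich [BHI] proved $E_\Omega(R)\lesssim R^{-d-1}$ for convex domains and for $C^{1,1/2}$ domains. The main theorem of Iosevich, Merlo and Mourgoglou [IMM] is the sharp bound
$$E_\Omega(R)\lesssim R^{-d-1}+R^{-d-\frac12-2s}\tag{1}$$
for $C^{1,s}$ domains.

They also treat $C^1$ domains with $\nu\in W^{s,p}$, and settle this class in the plane. For $d\ge3$ put $\gamma=s\min\{p,2\}$. They construct domains in the class with
$$\limsup_{R\to\infty}\frac{\log E_\Omega(R)}{\log R}\ge-d-\min\{1,\tfrac12+\gamma\}.\tag{2}$$
They prove $E_\Omega(R)\lesssim R^{-d-1}+R^{-d-1/2-\gamma}$ if $\nu$ is Dini continuous or if $sp>d-2$. Otherwise their second term loses a power of $\log R$ when $sp=d-2$, and a power of $R$ when $sp<d-2$.

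For arbitrary Lipschitz domains, the theorem of Du and Zhang [DZ] on fractal measures gives $E_\Omega(R)\lesssim R^{-d-1/d+o(1)}$. Beretti and Gennaioli [BG] proved that $R^{d+1}E_\Omega(R)\to2^d\pi^{d-1}\sigma(\partial\Omega)$ in the Cesàro sense.

### New results

Define
$$\beta_p(t)=\Big(t^{1-d}\iint_{|x-y|\le t}|\nu(x)-\nu(y)|^p\,d\sigma(x)\,d\sigma(y)\Big)^{1/p},$$
and write $\nu\in B^s_{p,\infty}$ if $\beta_p(t)=O(t^s)$. A $C^{1,s}$ boundary satisfies this for every $p$, and $\nu\in W^{s,p}$ implies $\beta_p(t)=o(t^s)$. Since $\nu$ is bounded,
$$\beta_p\lesssim\beta_q\quad\text{and}\quad\beta_q^q\lesssim\beta_p^p\qquad(p\le q).\tag{3}$$

For a bounded nondecreasing function $w$ with $w(0+)=0$, set
$$\mathcal D_w(R)=\sup_{1\le\lambda\le R}\int_{1/\lambda}^1w(t)\,w\Big(\frac1{\lambda t}\Big)\frac{dt}t\ \le\ \int_{1/R}^1w(t)^2\,\frac{dt}t .$$
Always $\mathcal D_w(R)=o(\log R)$. Moreover $\mathcal D_w$ is bounded if $w(t)=O(|\log t|^{-1/2})$, because $\int_0^L(x(L-x))^{-1/2}dx=\pi$. This condition is weaker than the Dini condition, which forces $w(t)=O(|\log t|^{-1})$.

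**Theorem 1 ($C^1$ domains).** Let $\Omega$ be a bounded $C^1$ domain, and let $w$ be the modulus of continuity of $\nu$.

(a) If $\nu\in B^s_{p,\infty}$ for some $p>2$, then (1) holds.

(b) With no further assumption,
$$E_\Omega(R)\lesssim R^{-d-1}+R^{-d-\frac12}\,e^{C\mathcal D_w(R)}\,\beta_2(1/R)^2 .$$

Together with (2) and (3), this gives the following.

**Corollary 2.** Let $d\ge3$. Every bounded $C^1$ domain with $\nu\in B^s_{p,\infty}$ satisfies
$$E_\Omega(R)\lesssim R^{-d-1}+R^{-d-\frac12-\gamma+o(1)} .$$
The $o(1)$ can be dropped if $p>2$, or $sp>\frac12$, or $w(t)=O(|\log t|^{-1/2})$. The supremum of the decay exponents valid in the class $C^1\cap W^{1+s,p}$ is $d+\min\{1,\frac12+\gamma\}$ for all $s$ and $p$.

This contains the upper bounds of [IMM] for $d\geq 3$. It removes their power loss for $sp<d-2$, and the logarithm at $sp=d-2$ that they left open. For example, the decay $R^{-d-1}$ in the class $C^1\cap W^{5/4,p}$ was known for $p>4(d-2)$. It now holds for all $p>2$, and by (2) it fails for $p<2$.

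Next we drop the continuity of the normal. Put $\kappa_2=\frac12$ and $\kappa_d=1$ for $d\ge3$. Let
$$\mu=\frac{1-2sp}{2-sp}\quad(d=2),\qquad\qquad\mu=\frac{1-sp}2\quad(d\ge3).$$

**Theorem 3 (Lipschitz domains).**

(a) If $sp>\kappa_d$, every bounded Lipschitz domain with $\nu\in B^s_{p,\infty}$ satisfies (1).

(b) If $sp<\kappa_d$, there is a bounded Lipschitz domain with $\nu\in W^{s,p}$ and
$$\limsup_{R\to\infty}\frac{\log E_\Omega(R)}{\log R}\ge-d-1+\mu>-d-1 .$$

(c) If $d=2$ and $sp\le\frac12$, every bounded Lipschitz domain with $\nu\in B^s_{p,\infty}$ satisfies $E_\Omega(R)\lesssim R^{-5/2-2s}+R^{-3+\mu+o(1)}$.

With the $C^{1,s}$ examples of [IMM], this determines the optimal exponent for planar Lipschitz domains for all $s,p$. It also shows that the $C^1$ hypothesis in Corollary 2 is needed. For $d\geq3$, $p=2$ and $\frac14<s<\frac12$, the decay $R^{-d-1}$ holds for all $C^1$ domains in the class and fails by a power for some Lipschitz domain.

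Finally, let $\Sigma$ be the set of feet of double normals. These are the points $x\in\partial\Omega$ for which some $y\in\partial\Omega\setminus\{x\}$ has $x-y$ parallel to both $\nu(x)$ and $\nu(y)$.

**Theorem 4 (Porod's law).** Let $\Omega$ be a bounded $C^1$ domain with $\nu\in W^{s,p}$, where $s\ge\frac14$ and $sp>\frac12$. If $\sigma(\Sigma)=0$, then
$$\lim_{R\to\infty}R^{d+1}E_\Omega(R)=2^d\pi^{d-1}\sigma(\partial\Omega).$$

The ball shows that a hypothesis on $\Sigma$ is needed. For smooth surfaces, this law and the role of double normals are classical in small-angle scattering [P, WS].

We do not decide whether the $o(1)$ in Corollary 2 can always be dropped. We also leave open the decay $R^{-d-1}$ for Lipschitz domains at $sp=\kappa_d$, and the exact Lipschitz exponent when $d\ge3$ and $sp<1$.

### Method

From [IMM] we take three ideas: slicing down to an operator in $d-2$ variables, separating variables by Fourier series, and integrating by parts after mollification. The use of first differences of the normal goes back to [BHI].

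The main new step is Lemma 5. In [IMM] the errors from all scales are absorbed at once, so they must be summable. We instead control the norm one scale at a time. We also insert an amplitude for which Stokes' theorem cancels the first-order error, so that each scale costs only a product of two moduli of continuity. A Lusin–Whitney decomposition, in the spirit of Calderón and Zygmund, then removes the remaining loss for $p>2$ and handles Lipschitz boundaries.

## 2. Tools

We write $\|\cdot\|$ for the norm of $L^2(S^{d-1})$, and also for operator norms.

**Separation.** Suppose $\|F(x,\cdot)\|_{C^{k+1}}\le g(x)$ on a fixed neighbourhood of a fixed compact set in $\mathbb R^k$. Cutting off and expanding in a Fourier series gives, on that compact set,
$$F(x,\theta)=\sum_jc_j(x)e^{i\xi_j\cdot\theta},\qquad|c_j(x)|\le\tau_j\,g(x),\qquad\sum_j\tau_j\lesssim1.\tag{S}$$

**Nonstationary phase.** Suppose $z$ makes an angle at least $\delta$ with the line $\mathbb R\omega$ for every $\omega\in\operatorname{supp}\varphi$. Then
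$$R^{d-1}\Big|\int_{S^{d-1}}e^{-iR\omega\cdot z}\varphi(\omega)\,d\omega\Big|\le C_\delta\|\varphi\|_{C^d}\,R^{d-1}(1+R|z|)^{-d}.\tag{N}$$
By Schur's test, the kernel $R^{d-1}(1+R|x-y|)^{-d}$ is bounded on $L^2$ of a Lipschitz hypersurface, uniformly in $R$.

Fix a smooth partition of unity $\vartheta_1,\dots,\vartheta_d$ on the sphere with $|\omega_j|\ge c_0>0$ on $\operatorname{supp}\vartheta_j$. Then (N) applies on $\operatorname{supp}\vartheta_j$ whenever $|z_j|\le c_0|z|/2$.

**The graph transform.** For a Lipschitz function $A$ on $\mathbb R^{d-1}$ put $X(u)=(u,A(u))$ and
$$\mathcal Fe(\omega)=R^{\frac{d-1}2}\int e^{-iR\omega\cdot X(u)}e(u,\omega)\,du .$$
Amplitudes that do not depend on $\omega$ are denoted by $b$. Extending $e(u,\cdot)$ off the sphere and using (S), we get
$$\|e(u,\cdot)\|_{C^{d+1}}\le g(u)\quad\Longrightarrow\quad\|\mathcal Fe\|\lesssim\sup_{|b|\le g}\|\mathcal Fb\|.\tag{4}$$

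If $d=2$, the kernel of $\mathcal F^*\mathcal F$ is $O(R^{1/2}|u-u'|^{-1/2})$. As in [IMM], the Hardy–Littlewood–Sobolev inequality gives
$$\|\mathcal Fb\|^2\lesssim R^{1/2}\|b\|_{4/3}^2\qquad(d=2).\tag{5}$$

## 3. An oscillatory integral between two $C^1$ graphs

The notation of this section is local to it.

**Lemma 5.** Let $m\geq1$ and let $\Psi\in C^\infty(\mathbb R^{m+1})$ be real. Assume that $H=D^2\Psi\ge c\,\mathrm{Id}$ with $c>0$, and that each derivative of $\Psi$ of order at least two is bounded. There are $\varepsilon_*,C>0$, depending only on $m$ and $\Psi$, with the following property.

Let $P,Q\in C^1(\mathbb R^m)$ have gradients bounded by $\varepsilon_*$, and let the moduli of continuity of the gradients be at most $w$. Put $X(x)=(x,P(x))$ and $Y(y)=(y,Q(y))$. For cubes $I_0,I_1$ of diameter one and $\lambda\ge1$, the operator
$$Tf(x)=\int_{I_0}e^{i\lambda\Psi(X(x)-Y(y))}f(y)\,dy$$
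satisfies $\|T\|_{L^2(I_0)\to L^2(I_1)}\le C\lambda^{-m/2}e^{C\mathcal D_w(\lambda)}$.

**Proof.** We may take $w$ to be the maximum of the two moduli. Then $w$ is subadditive and at most $1$. Put $\eta(t)=w(t)+t$.

*Step 1: norms at each scale.* Let $x_1$ be the centre of $I_1$ and $\chi(x)=\exp(-\sqrt{1+|x-x_1|^2})$, so that $|\nabla\chi|\le\chi$. We bound $T$ as an operator into $L^2(\mathbb R^m,\chi\,dx)$.

Let $N=(-\nabla P,1)$, $N_Q=(-\nabla Q,1)$, and
$$a(x,y)=\Big(N(x)\cdot H\big(X(x)-Y(y)\big)^{-1}N_Q(y)\Big)^{1/2}.$$
For small $\varepsilon_*$ we have $a\approx1$. Let $T_a$ be $T$ with the amplitude $a$ inserted. Fix $y_*\in I_0$. Both $a$ and $1/a$ are smooth functions of the bounded vector $(Y(y)-Y(y_*),\nabla Q(y))$, uniformly in $x$. Hence (S) gives $\|T1_I\|\approx\|T_a1_I\|$ for every measurable $I\subset I_0$.

Write $Y=Y(y)$, $Y'=Y(y')$ and $\psi(X)=\Psi(X-Y)-\Psi(X-Y')$. Then $\|T_af\|^2_{L^2(\chi)}=\iint G(y,y')f(y)\overline{f(y')}\,dy\,dy'$, where
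$$G(y,y')=\int\chi(x)\,e^{i\lambda\psi(X(x))}\,a(x,y)\,a(x,y')\,dx .$$
Fix $k\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Let $M(h)$ be the norm on $L^2(I_0)$ of the operator with kernel $G_h=G(y,y')\,k((y-y')/h)$. Then
$$M(1/\lambda)\lesssim\lambda^{-m},\qquad\qquad\|T1_I\|^2\lesssim M(h)\quad\text{if }\operatorname{diam}I\le h.\tag{6}$$
The first bound is Schur's test. The second holds because $G_h=G$ on $I\times I$.

We claim that, for $1/\lambda\le h\le1$ and $\ell=1/(\lambda h)$,
$$M(2h)\le\big(1+C\ell+C\eta(h)\eta(\ell)\big)M(h).\tag{7}$$
Assume this, and apply it with $h=2^j/\lambda$ for $0\le j\le\log_2\lambda$. The sums of $h$ and of $\ell$ are bounded. By monotonicity and subadditivity,
$$\sum_jw(2^j/\lambda)\,w(2^{-j})\lesssim1+\mathcal D_w(\lambda).$$
So (6) and (7) prove the lemma.

The kernel $G_{2h}-G_h$ is supported where $h\le|y-y'|\le4h$. Cut $I_0$ by a grid of cubes of diameter $h/4$. Each piece $I$ interacts with $O(1)$ pieces $I'$, and $h/2\le|y-y'|\le5h$ on each such product $I\times I'$. The cutoff in $y-y'$ is the Fourier transform of a function of $L^1$ norm $O(1)$, so it increases operator norms by at most a constant factor. It therefore suffices to show
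$$\|G|_{I\times I'}\|\lesssim\big(\ell+\eta(h)\eta(\ell)\big)M(h).\tag{8}$$

*Step 2: symbols.* Fix $y_0\in I$ and put $Y_0=Y(y_0)$. For a function $c(x,y,y')$, let $\mathcal K[c]$ be the operator with kernel $\int\chi\, e^{i\lambda\psi(X(x))}c\,dx$ on $I\times I'$.

Below, $\theta(y)$ and $\theta'(y')$ denote bounded measurable vector-valued functions. Their dimensions and bounds depend only on $m$ and $\Psi$. Suppose $c=F(x,\theta(y),\theta'(y'))$, where $F$ and its derivatives in $(\theta,\theta')$, up to the order needed in (S), are $O(\delta)$. Then (S), Cauchy–Schwarz in $x$, and (6) give
$$\|\mathcal K[c]\|\lesssim\delta\,\|T1_I\|\,\|T1_{I'}\|\lesssim\delta M(h).\tag{9}$$

Call $c$ a *symbol* if
$$c=F\big(X(x)-Y_0,\nabla P(x),\theta(y),\theta'(y')\big),$$
where $F$ is smooth, and $F$ and each of its derivatives are bounded in terms of $m$ and $\Psi$. Sums and products of symbols are symbols. So is the reciprocal of a symbol that is bounded away from zero. The vector
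$$\zeta=\frac{\nabla_X\psi}h=\int_0^1H\big(X-Y'+t(Y'-Y)\big)\,dt\ \frac{Y'-Y}h$$
is a symbol, with $\theta=(Y-Y_0)/h$ and $\theta'=(Y'-Y_0)/h$. It satisfies $|\zeta|\approx1$ for all $X\in\mathbb R^{m+1}$.

*Step 3: every symbol $c$ satisfies*
$$\|\mathcal K[c]\|\lesssim\eta(\ell)M(h).\tag{10}$$
Let $v=DX(x)^{\mathsf T}\zeta$, so that $v\,e^{i\lambda\psi(X(x))}=-i\ell\,\nabla_xe^{i\lambda\psi(X(x))}$. Put $e=(y'-y)/h$. Both $DX(x)e$ and $(Y'-Y)/h$ equal $(e,0)+O(\varepsilon_*|e|)$. Since $H\ge c\,\mathrm{Id}$, we get $v\cdot e\gtrsim|e|^2$ for small $\varepsilon_*$. Thus $|v|\gtrsim1$, and $g=cv/|v|^2$ is a symbol with $c=v\cdot g$.

Let $g_\ell=g*\varphi_\ell$ be a mollification of $g$ in $x$ at scale $\ell$. Integration by parts gives
$$\mathcal K[c]=\mathcal K\big[v\cdot(g-g_\ell)+i\ell\operatorname{div}_xg_\ell+i\ell\,g_\ell\cdot\nabla\chi/\chi\big].$$
Both $g-g_\ell$ and $\ell\operatorname{div}_x g_\ell$ are integrals of differences $g(x-z)-g(x)$, $|z|\le\ell$, against measures of mass $O(1)$. These differences and their $(\theta,\theta')$-derivatives are $O(\eta(\ell))$. The last term and its $(\theta,\theta')$-derivatives are $O(\ell)$. Now (9) gives (10).

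*Step 4: the main part of the amplitude is a divergence.* Put $V(X)=H(X-Y_0)^{-1}N_Q(y_0)$, so that $a(x,y_0)^2=V\cdot N$. We claim that
$$a(x,y)\,a(x,y')=V\cdot N+\eta(h)c_1,\qquad\zeta\cdot V=\eta(h)c_2,\tag{11}$$
where $c_1,c_2$ are symbols.

On $I\cup I'$, the vector $(Y(y)-Y_0,\nabla Q(y)-\nabla Q(y_0))/\eta(h)$ is bounded, so we may include it in $\theta$ and $\theta'$. The first identity then follows from the fundamental theorem of calculus.

For the second, $\zeta$ equals $H(X-Y_0)(Y'-Y)/h$ plus $h$ times a symbol. So $\zeta\cdot V$ equals $N_Q(y_0)\cdot(Y'-Y)/h$ plus $h$ times a symbol. Now
$$\frac{N_Q(y_0)\cdot(Y-Y_0)}{h\,\eta(h)}=\frac{Q(y)-Q(y_0)-\nabla Q(y_0)\cdot(y-y_0)}{h\,\eta(h)}$$
is a bounded function of $y$ alone, hence a symbol. The same holds with $y'$ in place of $y$. This proves (11).

Let $B_{jk}=(\zeta_jV_k-\zeta_kV_j)/|\zeta|^2$. This is a smooth antisymmetric matrix function of $X\in\mathbb R^{m+1}$, and
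$$\sum_{j,k}B_{jk}\zeta_jN_k=V\cdot N-\frac{(\zeta\cdot V)(\zeta\cdot N)}{|\zeta|^2}.$$
By (11), there is a symbol $c_3$ with
$$a(x,y)\,a(x,y')=\sum_{j,k}B_{jk}\zeta_jN_k+\eta(h)c_3 .$$
By (10), the last term contributes $O(\eta(h)\eta(\ell)M(h))$ to (8).

Let $(\Gamma_{jk})$ be any smooth antisymmetric field on $\mathbb R^{m+1}$ that decays exponentially in the first $m$ variables, together with its derivatives. Then
$$\int\sum_{j,k}(\partial_j\Gamma_{jk})(X(x))\,N_k(x)\,dx=0 .$$
Indeed, for smooth $P$, antisymmetry shows that the integrand equals $\sum_{j\le m}\partial_{x_j}\big(\sum_k\Gamma_{jk}(X(x))N_k(x)\big)$. The $C^1$ case follows by approximation.

Taking $\Gamma_{jk}=\chi B_{jk}e^{i\lambda\psi}$ gives
$$\mathcal K\Big[\sum_{j,k} B_{jk}\zeta_jN_k\Big]=i\ell\,\mathcal K\Big[\sum_{j,k}\chi^{-1}\partial_j(\chi B_{jk})N_k\Big].$$
By (9), this operator has norm $O(\ell M(h))$. This proves (8). ∎

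## 4. The graph estimate

**Proposition 6.** Let $d\ge3$. There are $\varepsilon_d,C_d>0$ with the following property. Suppose $A\in C^1(\mathbb R^{d-1})$, $|\nabla A|\le\varepsilon_d$, and $\nabla A$ has modulus of continuity at most $w$. If $b$ is supported in a set of diameter at most one, then
$$\|\mathcal Fb\|^2\le C_d\,R^{1/2}e^{C_d\mathcal D_w(R)}\,\|b\|_2^2 .$$

The bound $CR^{1/2}\|b\|_2^2$ is dual to a restriction estimate for solutions of the Helmholtz equation. It was known for smooth hypersurfaces [BGT], for $C^{1,1}$ hypersurfaces [GS], and when $\nabla A$ is Dini continuous or lies in $W^{s,p}$ with $sp>d-2$ [IMM].

**Proof.** Expand $\int\vartheta_j|\mathcal Fb|^2d\omega$. The kernel is
$$K(z)=R^{d-1}\int e^{-iR\omega\cdot z}\vartheta_j(\omega)\,d\omega,\qquad z=X(u)-X(u').$$
If $j=d$ and $\varepsilon_d\le c_0/2$, then (N) always applies and the contribution is $O(\|b\|_2^2)$. The other indices are alike, so take $j=1$.

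Put $m=d-2$, $u=(t,x)$, $u'=(t',y)$, $r=|t-t'|\le1$ and $\lambda=Rr$. For fixed $t,t'$, tile $\mathbb R^m$ by cubes of diameter $r$. Call two cubes *near* if their distance is at most $2r/c_0$.

If the cubes containing $x$ and $y$ are not near, (N) applies. If they are near and $\lambda\le1$, then $R|z|\lesssim1$ and the bound in (N) is trivial. These parts contribute $O(\|b\|_2^2)$.

Now take a near pair with $\lambda>1$. Put $x=r\tilde x$, $y=r\tilde y$, $P(\tilde x)=A(t,r\tilde x)/r$ and $Q(\tilde y)=A(t',r\tilde y)/r$. The gradients of $P$ and $Q$ are bounded by $\varepsilon_d$ and have modulus at most $w$. Also $z=r(\pm1,Z)$, where
$$Z=\big(\tilde x-\tilde y,\ P(\tilde x)-Q(\tilde y)\big),\qquad|Z|\le C_1(d).$$
Stationary phase on the sphere [So, §1.2] gives
$$K(z)=R^{d-1}\lambda^{-\frac{d-1}2}\sum_\pm e^{\pm i\lambda\sqrt{1+|Z|^2}}\,c_\pm(Z,\lambda).$$
Here each $Z$-derivative of $c_\pm$ is bounded on bounded sets, uniformly in $\lambda\ge1$. By (S), $c_\pm$ is an absolutely summable combination of exponentials $e^{i\xi\cdot Z}$. Each of these is a product of unimodular functions of $\tilde x$ and of $\tilde y$.

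Choose a smooth convex $\phi:\mathbb R\to\mathbb R$ that vanishes on $(-\infty,C_1^2]$ and has slope $1$ near $+\infty$. Then $\Psi(Z)=\sqrt{1+|Z|^2}+\phi(|Z|^2)$ satisfies the hypotheses of Lemma 5 and agrees with our phase. The minus sign is handled by conjugation. So for small $\varepsilon_d$, the operator with kernel $K$ between two near cubes has norm
$$\lesssim r^mR^{d-1}\lambda^{-\frac{d-1}2}\lambda^{-\frac m2}e^{C\mathcal D_w(R)}=R^{1/2}\,|t-t'|^{-1/2}\,e^{C\mathcal D_w(R)} .$$
Each cube is near $O(1)$ cubes, so the sum over near pairs obeys the same bound on $L^2(\mathbb R^m)$. Schur's test in $t,t'$ finishes the proof. ∎

## 5. From domains to graphs

Cover $\partial\Omega$ by finitely many charts $X(U)$. After a rigid motion, $X(u)=(u,A(u))$, the set $U$ is a ball of diameter at most one, and $\Omega$ lies locally below the graph. Multiplying by a cutoff equal to $1$ near $\overline U$, we take $A$ to be Lipschitz with compact support in $\mathbb R^{d-1}$.

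If $\Omega$ is $C^1$, small charts over tangent planes give $A\in C^1$ with $|\nabla A|\le\varepsilon$, for any prescribed $\varepsilon>0$. The modulus of continuity of $\nabla A$ is then $\lesssim w(t)+t$.

Let $\operatorname{osc}_t(u)$ be the mean of $|\nabla A-\nabla A(u)|$ over $B(u,t)$. In a chart, differences of $\nabla A$ are comparable to differences of $\nu$. So for a small $c>0$ and all $t\le1$,
$$\|\operatorname{osc}_{ct}\|_p\lesssim\beta_p(t)+t .\tag{12}$$
Put
$$g_R=(\operatorname{osc}_{c/R}+R^{-1})1_U,\qquad\mathcal T(R)=\max_{\text{charts}}\ \sup_{|b|\le g_R}\|\mathcal Fb\| .$$

Fix $0<\delta\le\pi/6$. Choose a smooth real function $\Theta$ with $\Theta(t)=t$ near $t=\pm1$ and $\Theta(t)=0$ for $|t|\le\cos\delta$. Define the *normal part*
$$\mathcal Nf(\omega)=R^{\frac{d-1}2}\int_{\partial\Omega}e^{-iR\omega\cdot x}\,\Theta(\omega\cdot\nu(x))f(x)\,d\sigma(x).$$
Call $S\subset\partial\Omega$ *flat* if $|(x-y)\cdot\nu(x)|\le|x-y|/2$ for all $x,y\in S$. Expanding the square and using (N) gives
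$$\|\mathcal Nf\|\lesssim\|f\|_{L^2(\sigma)}\qquad\text{if $f$ vanishes outside a flat set.}\tag{13}$$

**Lemma 7.** For every bounded Lipschitz domain and all large $R$,
$$\big|R^{\frac{d+1}2}E_\Omega(R)^{1/2}-\|\mathcal N1\|\big|\lesssim\mathcal T(R).$$

**Proof.** The divergence theorem gives
$$\widehat{1_\Omega}(R\omega)=\frac iR\int_{\partial\Omega} e^{-iR\omega\cdot x}\,\omega\cdot\nu\,d\sigma .$$
After a smooth partition of unity, it suffices to bound $\mathcal F[\psi J\,(\omega\cdot\nu-\Theta(\omega\cdot\nu))]$ in each chart. Here $\psi$ is Lipschitz with compact support in $U$, and $J=\sqrt{1+|\nabla A|^2}$.

The vector $v=\nabla_u(\omega\cdot X(u))$ vanishes only at $\omega=\pm\nu$, and the amplitude vanishes near these points. So the amplitude equals $v\cdot q$, where
$$q=\psi J\,\big(\omega\cdot\nu-\Theta(\omega\cdot\nu)\big)\frac v{|v|^2}$$
is $\psi(u)$ times a smooth function of $(\nabla A(u),\omega)$. Let $q_R$ be the mollification of $q$ in $u$ at scale $c/R$. Integration by parts gives
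$$\mathcal F[v\cdot q]=\mathcal F\big[v\cdot(q-q_R)-iR^{-1}\operatorname{div}_uq_R\big].$$
Both $q-q_R$ and $R^{-1}\operatorname{div}_u q_R$ are means of $q(u-z,\omega)-q(u,\omega)$ over $|z|\le c/R$, with bounded weights. Hence the new amplitude has $C^{d+1}$ norm in $\omega$ at most $Cg_R(u)$. Apply (4). ∎

Bounded ranges of $R$ are trivial in all our estimates, so we take $R$ large from now on.

**Proof of Theorem 1(b).** A $C^1$ boundary is a finite union of flat sets, so $\|\mathcal N1\|\lesssim1$ by (13). Use (12) and Proposition 6, or (5) if $d=2$, to get
$$\mathcal T(R)^2\lesssim R^{1/2}e^{C\mathcal D_w(R)}\big(\beta_2(1/R)^2+R^{-2}\big).$$
The term containing $R^{-2}$ is bounded, since $\mathcal D_w(R)=o(\log R)$. Apply Lemma 7. ∎

## 6. A decomposition, and the proof of Theorem 1(a)

At points of differentiability of $A$, put
$$W(u,u')=|\nabla A(u)-\nabla A(u')|+\frac{|A(u')-A(u)-\nabla A(u)\cdot(u'-u)|}{|u-u'|}.$$
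We use the Whitney–Glaeser extension theorem ([G]; see also [St, Ch. VI]):

*If $W(u,u')\le w(|u-u'|)$ on a set $S$, where $w$ is a concave modulus of continuity, then there is $\tilde A\in C^1(\mathbb R^{d-1})$ with $\tilde A=A$ and $\nabla\tilde A=\nabla A$ on $S$, such that $\nabla\tilde A$ has modulus of continuity at most $C(d)\,w$.*

**Lemma 8.** Let $\Omega$ be Lipschitz with $\nu\in B^s_{p,\infty}$, and fix a chart. Let $0<a<sp$, $\alpha=s-a/p$ and $\varepsilon>0$. Up to a null set, $U$ is a disjoint union of sets $U_\rho$, $\rho=1,\frac12,\frac14,\dots$, such that:

1. $U_\rho$ is covered by $O(\rho^{a-(d-1)})$ cubes of side $\rho$, so $|U_\rho|\lesssim\rho^a$;
2. $W(u,u')\le\varepsilon|u-u'|^\alpha$ whenever $u,u'\in U_\rho$ and $|u-u'|\le\rho/4$.

**Proof.** Consider dyadic cubes $Q$ of side $\rho\le1$ that meet $U$. Let $o(Q)$ be the mean of $|\nabla A(u)-\nabla A(u')|$ over $3Q\times3Q$. By Jensen's inequality and (12), the cubes of side $\rho$ satisfy $\sum\rho^{d-1}o(Q)^p\lesssim\rho^{sp}$.

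Let $\varepsilon'>0$ be small. Call $Q$ *bad* if $\rho=1$ or $o(Q)>\varepsilon'\rho^\alpha$. There are $O(\rho^{a-(d-1)})$ bad cubes of side $\rho$. By Borel–Cantelli, almost every point lies in only finitely many bad cubes. Let $U_\rho$ be the set of Lebesgue points of $\nabla A$ in $U$ at which $A$ is differentiable and whose smallest bad cube has side $\rho$. Property 1 follows.

Let $u\in U_\rho$, and let $Q_j\ni u$ be the dyadic cube of side $2^{-j}\le\rho/2$. The means of $\nabla A$ over $3Q_j$ and $3Q_{j+1}$ differ by $O(\varepsilon'2^{-j\alpha})$, and these means tend to $\nabla A(u)$. Hence $\operatorname{osc}_t(u)\le C\varepsilon't^\alpha$ for $t\le\rho/2$, with $C=C(d,\alpha)$.

Let $L_u$ be the affine function tangent to $A$ at $u$. Integrating along rays, the mean of $|A-L_u|$ over $B(u,t)$ is at most
$$t\int_0^1\operatorname{osc}_{\tau t}(u)\,d\tau\le C\varepsilon't^{1+\alpha}.$$
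Take $t=|u-u'|\le\rho/4$. Since $B(u,t)\subset B(u',2t)$, the mean of $|L_u-L_{u'}|$ over $B(u,t)$ is at most $C\varepsilon't^{1+\alpha}$. As $L_u-L_{u'}$ is affine, its supremum on this ball and $t$ times its gradient obey the same bound. This gives property 2 for small $\varepsilon'$. ∎

**Proof of Theorem 1(a).** Since $\|\mathcal N1\|\lesssim1$, by Lemma 7 it suffices to prove
$$\mathcal T(R)^2\lesssim R^{1/2}\big(\beta_p(1/R)+R^{-1}\big)^2.\tag{14}$$
For $d=2$ this follows from (5) and (12).

Let $d\ge3$. Take charts with $|\nabla A|\le\varepsilon$, and apply Lemma 8 with this $\varepsilon$ and $a=sp/2$. Since $W\le4\varepsilon$ everywhere,
$$W(u,u')\le16\,\varepsilon\min\{1,(|u-u'|/\rho)^\alpha\}\qquad(u,u'\in U_\rho).$$
By the extension theorem, $A$ agrees on $U_\rho$ with a $C^1$ function whose gradient is bounded by $C\varepsilon$ and has modulus $w_\rho(t)=C\varepsilon\min\{1,(t/\rho)^\alpha\}$. Here $C$ depends only on $d$. We have
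$$\mathcal D_{w_\rho}\le C^2\varepsilon^2\big(\log(1/\rho)+1/\alpha\big).$$
Proposition 6 and Hölder's inequality give
$$\|\mathcal F(b1_{U_\rho})\|^2\lesssim R^{1/2}\,\rho^{-C'\varepsilon^2}\rho^{\,a(1-2/p)}\,\|b\|_p^2 ,$$
where $C'$ depends only on $d$. So we may choose $\varepsilon$ at the outset with $C\varepsilon\le\varepsilon_d$ and $C'\varepsilon^2<a(1-2/p)$. Summing the square roots over $\rho$ and using (12) gives (14). ∎

## 7. Lipschitz domains: upper bounds

Fix a chart and $0<\rho\le1$. Tile $\mathbb R^d$ by cubes $Q$ of diameter $\rho/4$. For an amplitude $e$, put $e_Q=e\,1_{\{X(u)\in Q\}}$.

**Lemma 9.** If $e$ vanishes for $u\notin U$ and $\|e(u,\cdot)\|_{C^{d}}\le g(u)$, then
$$\|\mathcal Fe\|^2\lesssim\rho^{-1}\Big(\|g\|_2^2+\sum_Q\|\mathcal Fe_Q\|^2\Big).$$

**Proof.** To bound $\int\vartheta_j|\mathcal Fe|^2$, group the cubes that meet $X(U)$ into $O(1/\rho)$ layers perpendicular to the $j$-th axis. Cauchy–Schwarz over the layers costs the factor $\rho^{-1}$.

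Within one layer, expand the square. For cubes at distance at least $\rho/c_0$, (N) applies. By Schur's test these pairs contribute $O(\|g\|_2^2)$, summed over all layers. Each cube lies in $O(1)$ of the remaining pairs, and Cauchy–Schwarz bounds these by $C\sum_Q\|\mathcal Fe_Q\|^2$. ∎

**Proof of Theorem 3(a) and (c).** Apply Lemma 8 with $a<sp$ and a small $\varepsilon\le\frac12$. Call the sets $U_\rho\cap X^{-1}(Q)$ the *pieces* of $U_\rho$. By property 2, the graph over each piece is flat.

The normal part $\mathcal N1$ is a sum over charts of terms $\mathcal Fe$ with $e=\psi J\,\Theta(\omega\cdot\nu)$. By (13), each piece $S$ satisfies
$$\|\mathcal F(e1_S)\|^2\lesssim|S| .\tag{15}$$

*The case $d\ge3$, $sp>1$.* Choose $a>1$. Lemma 9 and (15) give $\|\mathcal F(e1_{U_\rho})\|^2\lesssim\rho^{a-1}$. Hence $\|\mathcal N1\|\lesssim1$.

Next let $S$ be a piece of $U_\rho$. On $S$ we have $W(u,u')\le\varepsilon\min\{1,|u-u'|^\alpha\}$. So $A$ agrees on $S$ with a function whose gradient stays within $C\varepsilon$ of a constant vector and has $\alpha$-Hölder seminorm at most $C\varepsilon$.

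For small $\varepsilon$, the graph of this function is a graph over the corresponding tilted hyperplane, with slope at most $\varepsilon_d$ and bounded $C^{1,\alpha}$ seminorm. The change of parameters is bi-Lipschitz, with constants depending only on $\operatorname{Lip}A$. Rotate, dilate by $1/\rho$, and apply Proposition 6 at frequency $R\rho$. This gives
$$\|\mathcal F(b1_S)\|^2\lesssim(1+R\rho)^{1/2}\,\|b\|_{L^2(S)}^2 .$$
When $R\rho\le1$, this bound is just Cauchy–Schwarz.

Let $|b|\le g_R$, and note that $g_R\lesssim1$. Lemma 9 and Hölder's inequality give
$$\|\mathcal F(b1_{U_\rho})\|^2\lesssim\big(\rho^{-1}+R^{1/2}\rho^{-1/2}\big)\|b\|^2_{L^2(U_\rho)}\lesssim\rho^{a-1}+\rho^{\frac{a-1}2}R^{1/2}\|g_R\|_4^2 .$$
By (3) and (12), $\|g_R\|_4^2\lesssim R^{-2s}$ if $p\ge4$, and $\|g_R\|_4^2\lesssim R^{-sp/2}\le R^{-1/2}$ if $p<4$. Summing the square roots over $\rho$ gives $\mathcal T(R)^2\lesssim1+R^{1/2-2s}$. Lemma 7 now gives (1).

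*The case $d=2$.* By (3), (5) and (12),
$$\mathcal T(R)^2\lesssim R^{1/2-2s}+R^{1/2-3sp/2}.$$
The set $U_\rho$ has $O(\rho^{a-1})$ nonempty pieces. We use (15) with Cauchy–Schwarz over the pieces, or alternatively (4) with (5), and get
$$\|\mathcal F(e1_{U_\rho})\|^2\lesssim\min\{\rho^{2a-1},\ R^{1/2}\rho^{3a/2}\}.$$

If $sp>\frac12$, choose $a>\frac12$. Then $\|\mathcal N1\|\lesssim1$, and (1) follows.

If $sp\le\frac12$, the two bounds agree at $\rho=R^{-1/(2-a)}$. Summing two geometric series gives $\|\mathcal N1\|^2\lesssim R^{(1-2a)/(2-a)}$. Let $a\uparrow sp$, and note that $\frac12-\frac32sp\le\mu$. This proves (c). ∎

## 8. Lipschitz domains: the counterexample

We prove Theorem 3(b). The idea is to line up many small parallel facets along their common normal, so that their contributions add in phase.

Write $x=(x_1,x'',x_d)$, with $x''$ absent when $d=2$. Let $\Omega_0\subset\{x_d<0\}$ be a smooth bounded convex domain whose boundary contains the unit disc of $\{x_d=0\}$. With $|\cdot|_1$ the $\ell^1$ norm, define a tooth $\Delta$ by
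$$\tilde\Delta=\{x_1>0,\ x_1+|x''|_1+x_d<1\},\qquad\Delta=\tilde\Delta\cap\{x_d\ge0\}.$$

For large $k$ put $\rho=2^{-k^2}$ and
$$M=\lfloor4^{-k}\rho^{-1}\rfloor,\quad K=\lfloor\rho^{\frac{sp}{d-2}-1}\rfloor\quad(d\ge3);\qquad\quad M=\lfloor4^{-k}\rho^{sp-1}\rfloor,\quad K=1\quad(d=2).$$
Let $\Xi_k$ be the union of the teeth
$$2^{-k}e_1+3\rho\,(j,l,0)+\rho\Delta,\qquad0\le j<M,\quad l\in\{0,\dots,K-1\}^{d-2}.$$
For $k\ge k_0$ all these teeth are disjoint and lie near the origin. For $S\subset\{k\ge k_0\}$ put $\Omega_S=\Omega_0\cup\bigcup_{k\in S}\Xi_k$.

*Regularity.* The vector $e_d-\frac12e_1$ has positive inner product with $e_d$ and with the outer normal of every face of $\tilde\Delta$. Take it as the vertical direction. Then $\{x_d<0\}$ is the subgraph of a linear function $A_0$. The set $\{x_d<0\}\cup\tilde\Delta$ is the subgraph of $A_0+f$, where $f$ is continuous, piecewise linear and supported on the projection of the base of $\Delta$.

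So near the origin, $\Omega_S$ is the subgraph of $A_0+\sum_i\rho_if((u-u_i)/\rho_i)$, with one term for each tooth and with disjoint supports. Thus $\Omega_S$ is a Lipschitz domain.

Since $sp<1$, the piecewise constant function $\nabla f$ lies in $W^{s,p}$. At most two teeth affect any difference of gradients. Hence the $p$-th power of the $W^{s,p}$ seminorm of the gradient is
$$\lesssim\sum_i\rho_i^{d-1-sp}\le\sum_kMK^{d-2}\rho^{d-1-sp}\le\sum_k4^{-k}<\infty .$$

*One cluster.* Write $y=(x'',x_d)$, $h(y)=1-|x''|_1-x_d$ and $F=\{y:x_d\ge0,\ h(y)>0\}$. For $|\eta|\le1$ and large $\tau$,
$$\widehat{1_\Delta}(\tau,\eta)=\int_Fe^{-i\eta\cdot y}\,\frac{1-e^{-i\tau h(y)}}{i\tau}\,dy=\frac{\widehat{1_F}(\eta)+O(1/\tau)}{i\tau}.$$
The error is estimated by integrating first in $x_d$.

Put $R_k=2\pi M/\rho$ and write $\rho R_k\omega=(\tau,\eta'',\eta_d)$. For a small $c>0$, consider the directions with $\tau>0$, $|\eta''|\le c/K$ and $|\eta_d|\le c$. They form a set of measure $\gtrsim M^{1-d}K^{2-d}$.

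On this set $\tau=2\pi M+O(c^2/M)$. So every phase $3(j\tau+l\cdot\eta'')$ is $O(c)$ modulo $2\pi$, and
$$|\widehat{1_{\Xi_k}}(R_k\omega)|\gtrsim\rho^dM^{-1}\cdot MK^{d-2}.$$
Therefore
$$R_k^{d+1}E_{\Xi_k}(R_k)\gtrsim M^2K^{d-2}\rho^{d-1}.$$
For $d\ge3$, the right side is $\rho^{sp-1+o(1)}$ and $R_k=\rho^{-2+o(1)}$. For $d=2$, it is $\rho^{2sp-1+o(1)}$ and $R_k=\rho^{sp-2+o(1)}$. In both cases it equals $R_k^{\mu+o(1)}$.

*One domain.* Choose $S$ by independent fair coin tosses. Fix all tosses except the $k$-th. The two resulting Fourier transforms differ by $\widehat{1_{\Xi_k}}$, so at least one of the two domains satisfies $E_{\Omega_S}(R_k)\ge\frac14E_{\Xi_k}(R_k)$. This event thus has probability at least $\frac12$ for each $k$. With probability at least $\frac12$, it occurs for infinitely many $k$. Any such $S$ proves Theorem 3(b). ∎

## 9. Proof of Theorem 4

Put $q=4sp$. Then $q>2$ and $q\ge p$, so (3) gives $\beta_q(t)=o(t^{1/4})$. By (14) with exponent $q$, we have $\mathcal T(R)\to0$. By Lemma 7 and the bound $\|\mathcal N1\|\lesssim1$, for each fixed $\delta$,
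$$R^{d+1}E_\Omega(R)=\|\mathcal N1\|^2+o(1).$$

For real continuous $f,g$ on $\partial\Omega$ we have $\langle\mathcal Nf,\mathcal Ng\rangle=\iint K_R(x,y)f(x)g(y)\,d\sigma\,d\sigma$, where
$$K_R(x,y)=R^{d-1}\int e^{-iR\omega\cdot(x-y)}\,\Theta(\omega\cdot\nu(x))\,\Theta(\omega\cdot\nu(y))\,d\omega .$$
Fix $r_0>0$, independent of $\delta$, such that each set $\partial\Omega\cap B(x,r_0)$ is flat and lies in a $C^1$ graph of slope at most one over the tangent plane at $x$.

*Nearby points.* For $|x-y|<r_0$, (N) bounds $K_R$. Fix $x$, take coordinates with $\nu(x)=e_d$, and write $y=x+(z/R,A(z/R))$. Then $RA(z/R)\to0$ for each $z$. Dominated convergence gives
$$\int_{|x-y|<r_0}K_R(x,y)g(y)\,d\sigma(y)\ \longrightarrow\ g(x)\int_{\mathbb R^{d-1}}\int_{S^{d-1}}e^{i\omega'\cdot z}\,\Theta(\omega_d)^2\,d\omega\,dz ,$$
where $\omega=(\omega',\omega_d)$. The convergence is bounded in $x$. By Fourier inversion in $\omega'$ on each hemisphere, the last double integral equals $c_d:=2(2\pi)^{d-1}$.

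*Distant points.* Let $\Sigma_\delta$ be the set of $x\in\partial\Omega$ for which there is $y\in\partial\Omega$ with $|x-y|\ge r_0$ such that $x-y$ makes an angle at most $2\delta$ with both normal lines. These sets are compact, and they decrease to $\Sigma$ as $\delta\downarrow0$. If $x\notin\Sigma_\delta$ and $|x-y|\ge r_0$, then (N) gives $K_R(x,y)=O_\delta(1/R)$.

Consequently
$$\langle\mathcal Nf,\mathcal Ng\rangle\to c_d\int fg\,d\sigma\tag{16}$$
in two cases: when $f$ vanishes on $\Sigma_\delta$, and when $f$ and $g$ are supported in one set of diameter less than $r_0$.

The second case and a fixed partition of unity give $\limsup_R\|\mathcal Nf\|^2\le C\int f^2d\sigma$ for every continuous $f$, with $C$ independent of $\delta$.

Choose a continuous $f$ with $0\le f\le1$, $f=1$ on $\Sigma_\delta$, and $\int f\,d\sigma\le\sigma(\Sigma_\delta)+\delta$. We have
$$\|\mathcal N1\|^2=\operatorname{Re}\langle\mathcal N(1-f),\mathcal N(1+f)\rangle+\|\mathcal Nf\|^2 .$$
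Applying (16) to the first term gives
$$\limsup_{R\to\infty}\big|R^{d+1}E_\Omega(R)-c_d\,\sigma(\partial\Omega)\big|\le(c_d+C)\big(\sigma(\Sigma_\delta)+\delta\big).$$
Let $\delta\to0$. Since $\sigma(\Sigma)=0$ and $c_d=2^d\pi^{d-1}$, the theorem follows. ∎

## References

[BG] T. Beretti, L. Gennaioli, *Fourier transform of BV functions and applications*, arXiv:2407.13347.

[BHI] L. Brandolini, S. Hofmann, A. Iosevich, *Sharp rate of average decay of the Fourier transform of a bounded set*, Geom. Funct. Anal. 13 (2003); arXiv:math/0303188.

[BGT] N. Burq, P. Gérard, N. Tzvetkov, *Restrictions of the Laplace–Beltrami eigenfunctions to submanifolds*, Duke Math. J. 138 (2007).

[DZ] X. Du, R. Zhang, *Sharp $L^2$ estimates of the Schrödinger maximal function in higher dimensions*, Ann. of Math. 189 (2019).

[GS] J. Galkowski, H. Smith, *Restriction bounds for the free resolvent and resonances in lossy scattering*, arXiv:1401.6243.

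[G] G. Glaeser, *Étude de quelques algèbres tayloriennes*, J. Analyse Math. 6 (1958).

[IMM] A. Iosevich, A. Merlo, M. Mourgoglou, *Sharp decay of the spherical averages of the Fourier transform of open sets*, arXiv:2611.04426.

[P] G. Porod, *Die Röntgenkleinwinkelstreuung von dichtgepackten kolloiden Systemen*, Kolloid-Z. 124 (1951).

[So] C. D. Sogge, *Fourier Integrals in Classical Analysis*, Cambridge University Press, 1993.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[WS] H. Wu, P. W. Schmidt, *The relation between the particle shape and the outer part of the small-angle X-ray scattering curve*, J. Appl. Cryst. 7 (1974).
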